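\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\s}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\KK}{\mathcal K}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\HF}{\operatorname{HF}}
\newcommand{\CF}{\operatorname{CF}}
\newcommand{\HFi}{\operatorname{HF}^\infty}
\newcommand{\conn}{\mathbin{\#}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\PD}{PD}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Generalized correction terms via adapted bases}
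\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that each generalized Heegaard Floer correction term of Levine and Ruberman is the grading of one vector in a suitable basis for $\HF^{\le0}$ modulo torsion. The formulas for orientation reversal and connected sum follow by taking dual and tensor product bases. A single inequality then gives both rational homology cobordism invariance and the bound on intersection forms.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we give a short proof of the main result of Levine and Ruberman~\cite{LR} on generalized correction terms. For a rational homology sphere, the correction term $d(Y,\s)$ of Ozsv\'ath and Szab\'o~\cite{OSabs} is the grading of a generator of $\HF^{\le0}(Y,\s)$ modulo torsion, which is a free module of rank one. When $b_1(Y)>0$ and $\HFi(Y)$ is standard, the rank is $2^{b_1(Y)}$, and the action of $H_1(Y)$ is needed to tell the towers apart. The bottom tower was treated in~\cite[\S9]{OSabs}, and the top tower by Levine, Ruberman and Strle~\cite{LRS}.

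Levine and Ruberman attach two numbers, $d(Y,\s,V)$ and $d^*(Y,\s,V)$, to every subgroup $V$ of $H_1(Y;\Z)/\Tors$. Their main result is that these numbers are unchanged by conjugation (Proposition~\ref{prop:conj} below), are exchanged and negated by orientation reversal (Proposition~\ref{prop:dual}), add under connected sum (Proposition~\ref{prop:add}), and are invariants of spin$^c$ rational homology cobordism (Proposition~\ref{prop:cob}). They also bound the intersection forms of semidefinite fillings (Theorem~\ref{thm:filling}). The proofs in~\cite{LR} apply composites of kernel and cokernel functors to an exact sequence of Floer groups. Since these functors are not exact, one needs auxiliary modules, as well as lemmas comparing the functors with duals and tensor products. Additivity is extracted from four inequalities and duality. The four-dimensional results rest on a structure theorem for cobordism maps, for whose proof the reader is referred to an argument in~\cite{OSabs}.

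We prove all of these statements, with the same definitions and hypotheses, from two observations. First, over $\Q$ each correction term is the grading of a basis vector, so duality and additivity amount to the formulas $\gr e^\vee=-\gr e$ and $\gr(e\otimes e')=\gr e+\gr e'$. Second, $d(Y,\s,V)$ is the top grading of an element that is killed by $V$ and is carried to a nonzero element of the bottom tower by a complement of $V$. Thus all we need to know about a cobordism map is that it is nonzero on the bottom tower. This yields one inequality (Theorem~\ref{thm:main}) from which the four-dimensional results follow. In Section~\ref{S:links} we recover the application to links.

No result of~\cite{LR} is used. Our Floer-theoretic inputs, stated in Section~\ref{S:properties}, are results of Ozsv\'ath and Szab\'o on which~\cite{LR} also relies. Adapted bases are standard linear algebra, and the idea of sorting $2$-handles by their effect on $b_1$ comes from the proof of~\cite[Theorem~9.1]{OSabs}. Behrens and Golla~\cite{BG} use the split K\"unneth sequence to prove additivity for their twisted correction term, where there is only one tower, and the form of our inequality is modeled on their Theorem~4.1. Hedden and Raoux~\cite{HR} prove analogous duality and additivity formulas for $\tau$-invariants.

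\section{Algebraic preliminaries}\label{S:algebra}

Let $R=\Q[U]$ and $R^\infty=\Q[U,U^{-1}]$, with $\gr U=-2$. All modules and submodules are $\Q$-graded, and all elements are taken to be homogeneous.

Let $L$ be a finitely generated free $R$-module, viewed inside $M=L\otimes_R R^\infty$. A \emph{flag} is a pair of $R^\infty$-submodules $B\subset A$ of $M$ such that $A/B$ has rank one. Its \emph{height} is
\[
h(A,B)=\max\{\gr x \mid x\in L\cap A,\ x\notin B\}.
\]
A basis $e_1,\dots,e_m$ of $L$ is \emph{adapted} to the flag, with \emph{distinguished vector} $e_j$, if $B$ is the $R^\infty$-span of $e_1,\dots,e_{j-1}$ and $A$ is that of $e_1,\dots,e_j$.

\begin{lemma}\label{lem:basis}
Every flag has an adapted basis, and for any such basis $h(A,B)=\gr e_j$. This number is also the least grading in which the image of $A$ in $M/(B+UL)$ is nonzero.
\end{lemma}

\begin{proof}
The successive quotients of $0\subset L\cap B\subset L\cap A\subset L$ embed in $B$, $A/B$ and $M/A$. They are thus finitely generated and without $U$-torsion, hence free. Lifting bases of the three quotients gives a basis of $L$. It is adapted, because a power of $U$ carries any element of $M$ into $L$. For any adapted basis, the image of $L\cap A$ in $A/B$ is $Re_j$, and the image of $A$ in $M/(B+UL)$ is $R^\infty e_j/URe_j$.
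\end{proof}

Write $L^\vee=\Hom_R(L,R)$, graded so that evaluation preserves gradings. It lies in $M^\vee=\Hom_{R^\infty}(M,R^\infty)$, and we let $A^\perp\subset M^\vee$ denote the annihilator of $A$.

\begin{lemma}\label{lem:height}
Let $(A,B)$ and $(A',B')$ be flags for $L$ and $L'$. With respect to $L^\vee$ and $L\otimes_R L'$, respectively,
\begin{align}
h(B^\perp,A^\perp)&=-h(A,B),\label{eq:hdual}\\
h(A\otimes A',\ B\otimes A'+A\otimes B')&=h(A,B)+h(A',B').\label{eq:htensor}
\end{align}
\end{lemma}

\begin{proof}
Take adapted bases, with distinguished vectors $e_j$ and $e'_k$. The dual basis, in reverse order, is adapted to $(B^\perp,A^\perp)$ with distinguished vector $e_j^\vee$. The vectors $e_a\otimes e'_b$ with $a\le j$ and $b\le k$ span $A\otimes A'$, and omitting $e_j\otimes e'_k$ leaves a basis of $B\otimes A'+A\otimes B'$. So the tensor product basis, suitably ordered, is adapted with distinguished vector $e_j\otimes e'_k$.
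\end{proof}

Now let $H$ be a finite-dimensional rational vector space. Suppose that $\Lambda^*H$ acts $R$-linearly on $L$, with $H$ lowering the grading by one, and that $M$ is free of rank one over $\Lambda^*H\otimes R^\infty$. We call a free generator $\theta$ of $M$ simply a \emph{generator}. For a subspace $V\subset H$, let $\omega_V\in\Lambda^*H$ be the product of the elements of a basis of $V$, and put
\begin{align*}
A_V&=\omega_V M, & A_V^*&=\{x \mid H\omega_V x=0\},\\
B_V&=H\omega_V M, & B_V^*&=\{x \mid \omega_V x=0\}.
\end{align*}
The \emph{bottom tower} is $A_H=R^\infty\omega_H\theta$.

\begin{lemma}\label{lem:flags}
The pairs $(A_V,B_V)$ and $(A_V^*,B_V^*)$ are flags. If $H=V\oplus C$, then
\begin{align*}
A_V&=\{x \mid Vx=0\}, & A_V^*&=\{x \mid Hx\subset VM\},\\
B_V&=\{x\in A_V \mid \omega_C x=0\}, & B_V^*&=VM.
\end{align*}
\end{lemma}

\begin{proof}
Choose bases of $V$ and $C$, indexed by disjoint sets $I_V$ and $I_C$. The monomials $v_I\theta$, for $I\subset I_V\cup I_C$, form an $R^\infty$-basis of $M$. In either description, $A_V$ is spanned by those with $I\supseteq I_V$, and $B_V$ by those with $I\supsetneq I_V$. Likewise $B_V^*$ is spanned by those with $I\cap I_V\neq\emptyset$, and $A_V^*$ by these together with $v_{I_C}\theta$.
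\end{proof}

\section{Correction terms as heights}\label{S:correction}

Manifolds are smooth, compact, connected and oriented, and $3$-manifolds are closed. Singular homology has rational coefficients unless we say otherwise, while Floer homology has integer coefficients. We write $H_1^T(Y)=H_1(Y;\Z)/\Tors$.

\begin{definition}
A spin$^c$ $3$-manifold $(Y,\s)$ is \emph{standard} if $c_1(\s)$ is torsion and $\HFi(Y,\s)$ is free of rank one over $\Lambda^*H_1^T(Y)\otimes\Z[U,U^{-1}]$, on a homogeneous generator. Equivalently, it is isomorphic to $\Lambda^*H^1(Y;\Z)\otimes\Z[U,U^{-1}]$ with the action by contraction.
\end{definition}

The hypothesis in~\cite{LR} is that $(Y,\s)$ is standard for every torsion $\s$. We recall the definition given there. For a subgroup $V\subset H_1^T(Y)$ and a module $P$, put $\KK^VP=\{x \mid Vx=0\}$ and $\QQ^VP=P/VP$, omitting the superscript when $V=H_1^T(Y)$. Let $I^+$ and $J^+$ be the images of $\HFi(Y,\s)$ and of $\KK^V\HFi(Y,\s)$ in $\HF^+(Y,\s)$. Then $d(Y,\s,V)$ and $d^*(Y,\s,V)$ are the least gradings of elements of infinite order in the images of
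\begin{equation}\label{eq:LRdef}
\QQ\KK^V\HFi(Y,\s)\to\QQ J^+
\qquad\text{and}\qquad
\KK\QQ^V\HFi(Y,\s)\to\KK\QQ^VI^+,
\end{equation}
respectively.

Let $\CF^{\le0}=U^{-1}\CF^-\subset\CF^\infty$. Set $M(Y,\s)=\HFi(Y,\s)\otimes\Q$, and let $L(Y,\s)$ be the image in it of $\HF^{\le0}(Y,\s)\otimes\Q$. Since $\HFi$ is obtained from $\HF^{\le0}$ by inverting $U$, the module $L(Y,\s)$ is $\HF^{\le0}(Y,\s)\otimes\Q$ modulo $U$-torsion. For a standard pair we are thus in the setting of Section~\ref{S:algebra}, with $H=H_1(Y)$. We use the same letter for $V$ and its rational span.

\begin{proposition}\label{prop:height}
If $(Y,\s)$ is standard, then $d(Y,\s,V)=h(A_V,B_V)$ and $d^*(Y,\s,V)=h(A_V^*,B_V^*)$. In particular, for any complement $C$ of $V$,
\begin{equation}\label{eq:witness}
d(Y,\s,V)=\max\{\gr x \mid x\in L(Y,\s),\ Vx=0,\ \omega_Cx\neq0\}.
\end{equation}
\end{proposition}

\begin{proof}
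Tensoring with $\Q$ commutes with kernels, images and quotients, and it kills exactly the elements of finite order. It turns $I^+$ into $M/UL$. By Lemma~\ref{lem:flags}, it turns the targets in~\eqref{eq:LRdef} into
\[
A_V/(B_V+(A_V\cap UL))\subset M/(B_V+UL)
\quad\text{and}\quad
\KK\bigl(M/(B_V^*+UL)\bigr),
\]
and the sources into $A_V/B_V$ and $A_V^*/B_V^*$. The maps are induced by the identity of $M$. Now apply Lemma~\ref{lem:basis}. Formula~\eqref{eq:witness} follows from Lemma~\ref{lem:flags}.
\end{proof}

The correction terms therefore depend only on the rational span of $V$, and from now on $V$ is a subspace of $H_1(Y)$.

\begin{example}\label{ex:Sn}
Let $S_n=\conn^nS^1\times S^2$, with its torsion spin$^c$ structure $\s_0$. Here $L$ is free over $\Lambda^*H\otimes R$ on a class $\Theta$ of grading $n/2$. The monomial basis of Lemma~\ref{lem:flags} can be ordered so as to be adapted to either flag, with distinguished vectors $\omega_V\Theta$ and $\omega_C\Theta$. Hence
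\begin{equation}\label{eq:Sn}
d(S_n,\s_0,V)=\frac n2-\dim V,\qquad d^*(S_n,\s_0,V)=-\frac n2+\dim V.
\end{equation}
\end{example}

\section{Properties of the correction terms}\label{S:properties}

For torsion spin$^c$ structures, Ozsv\'ath and Szab\'o give graded isomorphisms
\begin{align*}
\HF^{\le0}(Y,\bar\s)&\cong\HF^{\le0}(Y,\s),\\
\HF^{\le0}(-Y,\s)&\cong H_*\bigl(\Hom_{\Z[U]}(\CF^{\le0}(Y,\s),\Z[U])\bigr),\\
\HF^{\le0}(Y\conn Y',\s\conn\s')&\cong H_*\bigl(\CF^{\le0}(Y,\s)\otimes_{\Z[U]}\CF^{\le0}(Y',\s')\bigr);
\end{align*}
see \cite[Theorem~2.4, Proposition~2.5, Theorem~6.2]{OSprop}, and \cite[\S4]{OSabs} for the gradings. Up to sign, the action of a class in $H_1$ on the left corresponds to its action, the transpose of its action, and its action on the appropriate factor, respectively. Inverting $U$ shows that conjugates, mirrors and connected sums of standard pairs are standard.

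Over the principal ideal domain $R$, the universal coefficient and K\"unneth sequences split, and their Ext and Tor terms are torsion. The natural maps in these sequences therefore give isomorphisms
\begin{equation}\label{eq:L}
\begin{gathered}
L(Y,\bar\s)\cong L(Y,\s),\qquad L(-Y,\s)\cong L(Y,\s)^\vee,\\
L(Y\conn Y',\s\conn\s')\cong L(Y,\s)\otimes_RL(Y',\s'),
\end{gathered}
\end{equation}
which respect the actions in the same sense. Signs have no effect on the flags. In the next three propositions, $(Y,\s)$ and $(Y',\s')$ are standard, and $V\subset H_1(Y)$ and $V'\subset H_1(Y')$ are arbitrary subspaces.

\begin{proposition}[Conjugation invariance]\label{prop:conj}
Replacing $\s$ by $\bar\s$ changes neither $d(Y,\s,V)$ nor $d^*(Y,\s,V)$.
\end{proposition}

\begin{proof}
The first isomorphism in~\eqref{eq:L} preserves both flags.
\end{proof}

\begin{proposition}[Orientation reversal]\label{prop:dual}
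We have
\[
d(Y,\s,V)=-d^*(-Y,\s,V)\quad\text{and}\quad d^*(Y,\s,V)=-d(-Y,\s,V).
\]
\end{proposition}

\begin{proof}
The annihilator of the image of an operator is the kernel of its transpose. Applied to $\omega_V$ and to $\gamma\omega_V$ for $\gamma\in H$, this gives $A_V(Y)^\perp=B_V^*(-Y)$ and $B_V(Y)^\perp=A_V^*(-Y)$. The first formula is now~\eqref{eq:hdual}, and the second is the first for $-Y$.
\end{proof}

\begin{proposition}[Additivity]\label{prop:add}
We have
\[
d(Y\conn Y',\s\conn\s',V\oplus V')=d(Y,\s,V)+d(Y',\s',V'),
\]
and likewise for $d^*$.
\end{proposition}

\begin{proof}
Since $\omega_{V\oplus V'}$ acts as $\pm\omega_V\otimes\omega_{V'}$, we have $A_{V\oplus V'}=A_V\otimes A_{V'}$. Acting by $H_1(Y)\oplus H_1(Y')$ gives $B_{V\oplus V'}=B_V\otimes A_{V'}+A_V\otimes B_{V'}$. The formula for $d$ is now~\eqref{eq:htensor}, and Proposition~\ref{prop:dual} converts it into the formula for $d^*$.
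\end{proof}

We turn to cobordisms. Let $(W,\s)$ be a spin$^c$ cobordism from $(Y,\ft)$ to $(Y',\ft')$, with $\ft$ and $\ft'$ torsion. Call an $R^\infty$-linear map $F\colon M(Y,\ft)\to M(Y',\ft')$ \emph{admissible} if
\begin{itemize}
\item it carries $L(Y,\ft)$ into $L(Y',\ft')$;
\item it has degree $(c_1^2(\s)-2\chi(W)-3\sigma(W))/4$;
\item $F(\gamma x)=\pm\gamma'F(x)$ whenever $\gamma\in H_1(Y)$ and $\gamma'\in H_1(Y')$ have the same image in $H_1(W)$.
\end{itemize}
The cobordism map $F^\infty_{W,\s}$ is admissible~\cite{OStri}. If $W$ is cut along a level on which $\s$ is torsion, a composite of admissible maps for the two pieces is admissible for $W$. Indeed, the degrees add, and the Mayer--Vietoris sequence supplies a class in the level that is homologous to $\gamma$ on one side and to $\gamma'$ on the other. By~\eqref{eq:L}, the transpose of an admissible map for $W$, viewed as a cobordism from $-Y'$ to $-Y$, is also admissible for $W$.

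We need to know the maps for three kinds of handles.

\begin{theorem}[Ozsv\'ath--Szab\'o {\cite[\S4.3]{OStri}, \cite[Propositions 9.3 and 9.4]{OSabs}}]\label{thm:OS}
Suppose that $(Y,\ft)$ is standard, $\ft'$ is torsion, and $W$ consists of one handle.
\begin{enumerate}
\item[(a)] For a $1$-handle, $Y'=Y\conn S_1$ and $F^\infty_{W,\s}(x)=x\otimes\Theta$.
\item[(b)] For a $2$-handle attached along a knot $K$ of infinite order in homology, $F^\infty_{W,\s}$ induces an isomorphism $\HFi(Y,\ft)/\ker[K]\to\HFi(Y',\ft')$.
\item[(c)] For a $2$-handle with $b_2^-(W)=1$, the map $F^\infty_{W,\s}$ is an isomorphism.
\end{enumerate}
\end{theorem}

Call a handle of one of these kinds \emph{good}. For a good handle, inspection gives
\begin{equation}\label{eq:good}
H_1^T(Y')\cong H_1^T(W)\qquad\text{and}\qquad\chi(W)+\sigma(W)=b_1(Y)-b_1(Y').
\end{equation}
As $F^\infty_{W,\s}$ intertwines the actions, the theorem shows that $(Y',\ft')$ is again standard and that \emph{generators are sent to generators}. In case (b), write $[K]$ as a multiple of a primitive class $\kappa\in H_1^T(Y)$; then $\ker[K]=\kappa\cdot\HFi(Y,\ft)$, so the quotient is the standard module for $H_1^T(Y)/\kappa\cong H_1^T(Y')$.

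\begin{theorem}\label{thm:main}
Let $(W,\s)$ be a negative semidefinite cobordism between standard pairs $(Y,\ft)$ and $(Y',\ft')$, such that $H_1(Y)\to H_1(W)$ is an isomorphism. Let $\phi\colon H_1(Y')\to H_1(W)\cong H_1(Y)$ be the resulting map. If $V$ and $V'$ are subspaces for which $\phi$ induces an isomorphism $H_1(Y')/V'\to H_1(Y)/V$, then
\[
c_1^2(\s)+b_2^-(W)+4d(Y,\ft,V)+2b_1(Y)\ \le\ 4d(Y',\ft',V')+2b_1(Y').
\]
\end{theorem}

\begin{proof}
Choose a handle decomposition with $1$-, $2$- and $3$-handles only, in that order. Rationally, $c_1(\s)$ is dual to a class in $H_2(W)$. A surface in a level has square zero, so it lies in the radical of the semidefinite intersection form. Hence $\s$ is torsion on every level, and we drop it from the notation.

\emph{Cutting $W$ in two.} Attach the $1$-handles, and then keep attaching $2$-handles for as long as one of those remaining is good. Call the result $W_1$, its upper boundary $Z$, and the rest of the cobordism $W_2$. The remaining $2$-handles are attached along rationally null-homologous knots in $Z$. Their rational linking matrix is negative semidefinite with zero diagonal, so it vanishes. Each of them therefore raises $b_1$ by one, and so is of type (b) when turned upside down. Thus $W_2$, viewed as a cobordism from $-Y'$ to $-Z$, also consists of good handles. Moreover $H_1(Z)\cong H_1(W_1)$ by~\eqref{eq:good}, and $H_1(W_1)\cong H_1(W)$ because the remaining attaching circles are rationally null-homologous.

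\emph{A map that is nonzero on the bottom tower.} Composing the maps of the good handles, we find that $Z$ is standard and obtain admissible maps
\[
G_1\colon M(Y)\to M(Z),\qquad G_2\colon M(-Y')\to M(-Z)
\]
that send generators to generators. Then $F=G_2^\vee G_1$ is admissible for $W$. Since $b_1(Z)=b_1(Y)$, summing~\eqref{eq:good} over all handles gives $\chi(W)+\sigma(W)=b_1(Y')-b_1(Y)$. Hence
\[
4\deg F=c_1^2(\s)+b_2^-(W)+2b_1(Y)-2b_1(Y').
\]
Let $\theta$ and $\theta'$ be generators of $M(Y)$ and $M(-Y')$. Because $H_1(Y)\cong H_1(W_1)\cong H_1(Z)$, the class $z=G_1(\omega_{H_1(Y)}\theta)$ is a nonzero multiple of $\omega_{H_1(Z)}G_1(\theta)$. So $z$ is nonzero and is killed by $H_1(Z)$. As a functional on $M(-Z)$, it vanishes on $H_1(Z)\cdot M(-Z)$, and so it cannot vanish on the generator $G_2(\theta')$. Thus $G_2^\vee(z)\neq0$, and $F$ is injective on the bottom tower.

\emph{The inequality.} Let $C'$ be a complement of $V'$. Then $\phi$ maps $C'$ isomorphically onto a complement $C$ of $V$. By~\eqref{eq:witness}, there is an $x\in L(Y)$ of grading $d(Y,\ft,V)$ with $Vx=0$ and $\omega_Cx\neq0$. The class $\omega_Cx$ is killed by both $V$ and $C$, so it lies in the bottom tower. Hence $F(x)\in L(Y')$ satisfies
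\[
V'F(x)=0\qquad\text{and}\qquad\omega_{C'}F(x)=\pm F(\omega_Cx)\neq0.
\]
By~\eqref{eq:witness} again, $d(Y',\ft',V')\ge d(Y,\ft,V)+\deg F$.
\end{proof}

\begin{proposition}[Rational homology cobordism invariance]\label{prop:cob}
Let $(W,\s)$ be a spin$^c$ rational homology cobordism between standard pairs $(Y,\ft)$ and $(Y',\ft')$. If $V\subset H_1(Y)$ and $V'\subset H_1(Y')$ have the same image in $H_1(W)$, then
\[
d(Y,\ft,V)=d(Y',\ft',V')\quad\text{and}\quad d^*(Y,\ft,V)=d^*(Y',\ft',V').
\]
\end{proposition}

\begin{proof}
The intersection form of $W$ is zero and $b_1(Y)=b_1(Y')$. Theorem~\ref{thm:main}, applied to $W$ and to $-W$ viewed as a cobordism from $Y'$ to $Y$, gives the equality for $d$. That equality for $-Y$ and $-Y'$, with Proposition~\ref{prop:dual}, gives the one for $d^*$.
\end{proof}

To pass from a $4$-manifold $X$ with boundary $Y$ to a cobordism, we delete a neighborhood of a wedge of $n=b_1(X)$ circles representing a basis of $H_1(X)$, as in~\cite{LRS,LR}. This leaves a cobordism $W_X$ from $S_n$ to $Y$ with $H_1(S_n)\cong H_1(W_X)\cong H_1(X)$. The deleted piece has no second cohomology. So any spin$^c$ structure on $X$ restricts to $\s_0$ on $S_n$, and $b_2^\pm$ and $c_1^2$ are unchanged.

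\begin{corollary}\label{cor:ball}
If a standard pair $(Y,\ft)$ bounds a spin$^c$ manifold $X$ with $b_2(X)=0$ and $b_1(X)=b_1(Y)=n$, then its correction terms are given by~\eqref{eq:Sn}.
\end{corollary}

\begin{proof}
Since $H_2(X,Y)\cong H^2(X)=0$, the map $H_1(Y)\to H_1(X)$ is injective, hence bijective, and $b_3(X)=0$. Thus $W_X$ is a rational homology cobordism.
\end{proof}

\begin{theorem}\label{thm:filling}
Let $(X,\s)$ be a negative semidefinite spin$^c$ $4$-manifold whose boundary $(Y,\ft)$ is standard. If $V$ contains the kernel of $H_1(Y)\to H_1(X)$, then
\[
c_1^2(\s)+b_2^-(X)\le4d(Y,\ft,V)-2b_1(Y)+4\dim V.
\]
\end{theorem}

\begin{proof}
Let $C$ be a complement of $V$. By hypothesis, $C$ injects into $H_1(X)\cong H_1(S_n)$, and its image meets that of $V$ trivially. So the image of $C$ has a complement $\overline V$ containing the image of $V$. By~\eqref{eq:Sn},
\[
4d(S_n,\s_0,\overline V)+2n=4\dim C=4b_1(Y)-4\dim V.
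\]
Now apply Theorem~\ref{thm:main} to $W_X$, with the subspaces $\overline V$ and $V$.
\end{proof}

\begin{corollary}\label{cor:form}
Let $X$ be negative semidefinite with boundary $Y$, and let $V=\ker(H_1(Y)\to H_1(X))$. Suppose that $H_1(X;\Z)$ and $H_1(Y;\Z)$ are torsion-free and that the torsion spin$^c$ structure $\ft_0$ on $Y$ is standard. Then $d(Y,\ft_0,V)\ge b_1(Y)/2-\dim V$. If equality holds, the intersection form on $E=H_2(X;\Z)/H_2(Y;\Z)$ is diagonalizable.
\end{corollary}

\begin{proof}
We use integer coefficients. The groups $H^2(X)$ and $H^2(Y)$ are dual to $H_2(X)$ and $H_2(Y)$, so the exact sequence
\[
H_2(Y)\to H_2(X)\to H^2(X)\to H^2(Y)
\]
identifies $E$ with $\Hom(E,\Z)$. Thus $E$ is unimodular and negative definite of rank $b_2^-(X)$, and each characteristic covector $c$ is the Chern class of a spin$^c$ structure extending $\ft_0$. By Elkies~\cite{Elkies}, the maximum of $c^2+\rank E$ is nonnegative, and is zero only if $E$ is diagonalizable. Apply Theorem~\ref{thm:filling}.
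\end{proof}

\section{The application to link concordance}\label{S:links}

The slicing obstruction of~\cite[\S5]{LR} follows from Corollary~\ref{cor:ball}. The deduction is essentially that of Levine and Ruberman, and we include it for completeness. An orientation $o$ of a link in $S^3$ determines a spin structure $\s_o$ on its double branched cover~\cite{Turaev}.

\begin{theorem}
Let $Y$ be the double branched cover of a smoothly slice link with $n+1$ components. Then $b_1(Y)=n$, and $(Y,\ft)$ is standard for every torsion $\ft$. Moreover, the linking form on $\Tors H_1(Y;\Z)$ has a metabolizer $P$ such that, for each $a\in P$, the correction terms of $(Y,\s_o+\PD(a))$ are given by~\eqref{eq:Sn}.
\end{theorem}

\begin{proof}
Let $X$ be the double cover of $B^4$ branched along the slice disks. It has the rational homology of $\natural^nS^1\times B^3$, the map $H_1(Y)\to H_1(X)$ is an isomorphism~\cite[Theorem~2.6]{KT}, and $\s_o$ extends over $X$~\cite{DO}.

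Since $H^1(X)\cong H^1(Y)$ and $H^2(X)=0$, the triple cup product of $Y$ vanishes. By \cite[Proposition~2.4 and Theorem~3.1]{Lidman}, the connected sum of $Y$ with suitable lens spaces is then obtained from $S_n$ by successive surgeries on null-homologous knots with nonzero integer framings. The trace of each surgery, or of its mirror, is a handle of type (c). Every torsion spin$^c$ structure on its outgoing end extends over it and restricts to a torsion one on the incoming end. By induction the connected sum is standard in every torsion spin$^c$ structure, and hence so is $Y$.

Let $P$ be the kernel of $H_1(Y;\Z)\to H_1(X;\Z)$, which is the image of the finite group $H_2(X,Y;\Z)$. The linking pairing between this group and $\Tors H_1(X;\Z)$ is nonsingular. So a torsion class in $Y$ links trivially with $P$ exactly when it dies in $X$; that is, $P$ is a metabolizer. For $a\in P$ the class $\PD(a)$ extends over $X$, and Corollary~\ref{cor:ball} applies.
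\end{proof}

\end{document}
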